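\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}\newtheorem{definition}{Definition}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\sgn}{sign}
\newcommand{\R}{\mathbb R}
\newcommand{\sE}{\mathscr E}
\newcommand{\sL}{\mathscr L}
\newcommand{\sF}{\mathscr F}
\newcommand{\sA}{\mathscr A}

\begin{document}

\title{Necessary and sufficient phase-plane conditions for local minimality in one-dimensional problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The stability of a one-dimensional equilibrium can often be read from its trajectory in the phase plane. The criteria of Lessinnes and Goriely leave one family of trajectories undecided and do not apply when the second variation is degenerate. We give a condition for local minimality which is both necessary and sufficient, for every regular autonomous scalar Lagrangian of class $C^2$ with fixed or free ends, and without any non-degeneracy assumption. A count along the trajectory fixes the Morse index to within one, and the time of flight between the boundary curves decides the rest. These results follow from a reduction theorem which also covers integral constraints, coupled boundary conditions, and integrable systems with several degrees of freedom.
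\end{abstract}

\section{Introduction}

The equilibria of a rod or of a phase boundary are stationary functions of an integral functional, and the stable ones are its local minimisers. The usual test is the second variation. It settles the question if it is positive definite or takes a negative value. It gives no answer if it is only semidefinite, which is what happens wherever a branch of equilibria changes stability.

The sign of the second variation is governed by conjugate and focal points \cite{Mo,He}. Index theorems are available for general boundary conditions \cite{Du,HWY}, and Manning \cite{Man} studied the Neumann problem in detail. Quittner \cite{Qu} gave simple Jacobi-type conditions which characterise positive definiteness for any combination of fixed and free ends. All these tests involve solving the Jacobi equation along the equilibrium.

For $\sL=\frac12(\theta'-A)^2-V(\theta)$, Lessinnes and Goriely \cite{LG} replaced that computation by a count in the phase plane. With free ends, let $J$ be the number of minima of $V$ crossed by the trajectory, less the number of maxima. They proved stability for $J<0$, and instability for $J>0$ or for $J=0$ and $\beta\le0$, where $\beta$ is a boundary term. The case $J=0$, $\beta>0$ was left open, as were the trajectories ending on an extremum of $V$ and all degenerate cases. Batista \cite{Ba} obtained related sign conditions for the elastica, and Quittner \cite{Qu} used the phase plane to construct fields of extremals and to re-examine the rod studied in \cite{LG}.

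The derivative of a time of flight has a long history as a test of \emph{linear} stability \cite{BC,Sch}. It is also the correction between fixed-time and free-time Morse indices \cite{MP,ZD}. Under constraints its role is taken by a finite Hessian matrix \cite{Mad,BMR}. Our index formulas belong to this line of work. For degenerate extremals, the classical tools are the study of the envelope when the end point is conjugate \cite{Bo} and the abstract reduction to the null space \cite{GM}. A field of extremals may also settle a given example.

Our aim is to decide local minimality itself, in all cases, by quadratures. We show that the reduced functional on the null space, which is not known explicitly, may be replaced by an explicit abbreviated action. This requires neither analyticity, nor finite order of degeneracy, nor an isolated equilibrium, and to our knowledge it is new. In particular we classify every stationary function of the problem posed in \cite{LG}.

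We first state the problem and summarise the results. We then study degenerate second variations and prove the reduction theorem in its general form. The phase-plane conditions are deduced from it and are illustrated on several examples. Three auxiliary lemmas are proved in the appendices.

\section{Problem statement, definitions and summary of main results}\label{sec-state}

Let $\ell=b-a$ and consider, for $u\in C^1([a,b])$,
\begin{equation}\label{func}
\sE[u]=\int_a^b\sL(u,u')\,ds+g_a(u(a))+g_b(u(b)),
\end{equation}
where $\sL(q,v)$, $g_a$, $g_b$ are $C^2$ and $\sL_{vv}>0$. Each end $e\in\{a,b\}$ is either \emph{fixed}, with $u(e)=\theta_e$ and $g_e=0$, or \emph{free}. The problem of \cite{LG}, which we call the \emph{model problem}, is
\begin{equation}\label{model}
\sL=\tfrac12(v-A)^2-V(q),\qquad g_a=g_b=0,
\end{equation}
where $V'$ and $V''$ have no common zero.

A stationary function $\theta$ is \emph{stable} if $\sE[u]\ge\sE[\theta]$ for all admissible $u$ in a $C^1$ neighbourhood of $\theta$. It is \emph{strictly stable} if the inequality is strict for $u\neq\theta$, and \emph{unstable} if it is not stable. We use a full neighbourhood because, in the degenerate case, minimality along each line through $\theta$ is a weaker property. The Morse index and the nullity of the second variation are denoted by $\ind\theta$ and $\nul\theta$.

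Let $p=\sL_v$ be the momentum and $H(q,p)=pv-\sL$ the Hamiltonian. The trajectory $\gamma(s)=(\theta(s),p(s))$ has constant energy $H=E_0$ and joins the \emph{boundary curves} $\Lambda_a$ and $\Lambda_b$. For a fixed end $\Lambda_e=\{q=\theta_e\}$. For free ends $\Lambda_a=\{p=g_a'(q)\}$ and $\Lambda_b=\{p=-g_b'(q)\}$. When $\theta$ is not constant, we call an end \emph{tangent} if $\gamma'$ is tangent to the boundary curve there, and \emph{transversal} otherwise.

First, we define a count. Let $I^\circ$ be the number of zeros of $\theta'$ in the open interval $(a,b)$. At free ends put
\[
\xi_a=\theta'\,(g_a''\theta'-p')\big|_{s=a},\qquad \xi_b=\theta'\,(g_b''\theta'+p')\big|_{s=b},
\]
and set
\begin{equation}\label{defn}
n=I^\circ+\#\{\text{free transversal ends } e \text{ with } \xi_e\le0\}.
\end{equation}

Second, suppose that both ends are transversal. For $E$ near $E_0$, one orbit of energy $E$ close to $\gamma$ joins $\Lambda_a$ to $\Lambda_b$. Its duration $T(E)$ is the \emph{time map}. It is given by a quadrature, and $T(E_0)=\ell$. We write $T'=T'(E_0)$ and
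\begin{equation}\label{defPsi}
\Psi(E)=\int_{E_0}^E\big(T(\varepsilon)-\ell\big)\,d\varepsilon .
\end{equation}

Third, near $\gamma(b)$ we use the coordinates $(k,\delta)=(q,\,p+g_b'(q))$ if $b$ is free and $(k,\delta)=(p,\,\theta_b-q)$ if $b$ is fixed. Thus $\Lambda_b=\{\delta=0\}$ and $\gamma(b)=(k_0,0)$. If the image of $\Lambda_a$ under the time-$\ell$ flow is tangent to $\Lambda_b$, it is a graph $\delta=\delta(k)$, and the signed area between the two curves is
\begin{equation}\label{defSigma}
\Sigma(k)=\int_{k_0}^k\delta(\kappa)\,d\kappa .
\end{equation}

The results for non-constant $\theta$ are collected in Table~\ref{tab}.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|l|}
\hline
Ends & $\ind\theta$ & $\nul\theta$ & Stable if and only if\\ \hline\hline
both transversal, $T'>0$ & $n-1$ & $0$ & $n=1$\\
both transversal, $T'<0$ & $n$ & $0$ & $n=0$\\
both transversal, $T'=0$ & $n-1$ & $1$ & $n=1$ and $\Psi\ge0$ near $E_0$\\ \hline
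exactly one tangent & $n$ & $0$ & $n=0$\\ \hline
both tangent & $n$ & $1$ & $n=0$ and $\Sigma\ge0$ near $k_0$\\ \hline
\end{tabular}
\caption{Summary of results. In the rows of nullity $0$, stability is always strict. In the other two it is strict exactly when $\Psi$ or $\Sigma$ has a strict local minimum.}\label{tab}
\end{table}

For the model problem with free transversal ends, $n=J+1$, so the first three rows resolve the open case $J=0$. For that problem the last row, and the case of constant $\theta$, can also be expressed through integrals of the form \eqref{defPsi}. With $N$ degrees of freedom and $m$ constraints, the table is replaced by a single formula, $\ind\theta=I^\circ+\ind\Phi''-N-m$, and by a minimality condition on the abbreviated action $\Phi$ (Theorem~\ref{th-red}).

\section{The second variation}\label{sec-var}

In this section and the next, $u$ takes values in an open subset of $\R^N$. Given $C^2$ functions $\sL_j(q,v)$ and $G_j(x,y)$, let
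\[
\sE_j[u]=\int_a^b\sL_j(u,u')\,ds+G_j(u(a),u(b)),\qquad j=0,\dots,m .
\]
We minimise $\sE=\sE_0$ subject to $\sF=(\sE_1,\dots,\sE_m)=0$. Boundary conditions, separated or not, are constraints with $\sL_j=0$. Put $\sE^\lambda=\sE+\lambda\cdot\sF$, and define $\sL^\lambda$ and $G^\lambda$ in the same way.

We assume that $\sF[\theta]=0$, that $D\sE^{\lambda^*}[\theta]=0$ for some $\lambda^*$, that $B=D\sF[\theta]$ is onto $\R^m$, and that $\sL^{\lambda^*}_{vv}$ is positive definite. The Legendre transform $H(q,p,\lambda)$ of $\sL^\lambda$ is then $C^2$ near the trajectory, and at $v=H_p$ we have
\begin{equation}\label{leg}
\sL^\lambda=p\cdot v-H,\qquad \sL^\lambda_v=p,\qquad \sL^\lambda_q=-H_q,\qquad \sL_j=-H_{\lambda_j}.
\end{equation}
The curve $\gamma=(\theta,p)$ solves Hamilton's equations for $\lambda=\lambda^*$, with $p(a)=G^{\lambda^*}_x$ and $p(b)=-G^{\lambda^*}_y$.

The second variation $Q=D^2\sE^{\lambda^*}[\theta]$ extends to the Sobolev space $H^1$, whose norm we write $\|\cdot\|$. The index of $Q$ on $\ker B$ is $\ind\theta$. Its null space on $\ker B$ is $\mathcal N$, and $\nul\theta=\dim\mathcal N$. Let $Q_0$ be the integral part of $Q$. A \emph{Jacobi field} is a solution $\chi=(\chi_q,\chi_p)$ of Hamilton's equations linearised along $\gamma$. It satisfies
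\begin{equation}\label{green}
Q_0(\chi_q,\eta)=[\chi_p\cdot\eta]_a^b\qquad\text{for all }\eta\in H^1 .
\end{equation}
We use Morse's focal point theorem, which for $N=1$ is Sturm's oscillation theorem.

\begin{proposition}[\cite{Mo,He,Du}]\label{pr-focal}
Let $\mathcal J$ be an $N$-dimensional space of Jacobi fields whose values form a Lagrangian plane, and let $d(s)=\dim\{\chi\in\mathcal J:\chi_q(s)=0\}$. Then $d(s)=0$ except at finitely many points. Consider the functions $\eta\in H^1$ with $\eta(b)=0$ and $\eta(a)=\chi_q(a)$ for some $\chi\in\mathcal J$. On this space the form $Q_0(\eta)+\chi_p(a)\cdot\chi_q(a)$ has index $\sum_{a<s<b}d(s)$ and null space $\{\chi_q:\chi\in\mathcal J,\ \chi_q(b)=0\}$.
\end{proposition}

We also need a standard fact about multipliers (see for instance \cite{Mad}).

\begin{lemma}\label{le-border}
Let $\mathfrak q$ be a quadratic form on a vector space $X$ and let $M:X\to\R^r$ be linear and onto. The form $\mathfrak q(x)+2\mu\cdot Mx$ on $X\times\R^r$ has index $r+\ind(\mathfrak q|_{\ker M})$. The map $(x,\mu)\mapsto x$ is an isomorphism from its null space onto that of $\mathfrak q|_{\ker M}$.
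\end{lemma}
\begin{proof}
Split $X=\ker M\oplus\R^r$, so that $x=x_0+h$ with $Mx=h$. Then $\mathfrak q(x)=\mathfrak q(x_0)+2h\cdot\Gamma x$ for a linear map $\Gamma$. With $\tilde\mu=\mu+\Gamma x$ the form becomes $\mathfrak q(x_0)+2\tilde\mu\cdot h$.
\end{proof}

The next proposition handles the degenerate case. It shows that an approximate reduction is enough, provided its error is controlled by the gradient of the reduced function.

\begin{proposition}\label{pr-transfer}
If $\ind\theta>0$, then $\theta$ is unstable.

Suppose that $\ind\theta=0$, and let $k$ range near $0\in\R^{\nul\theta}$. Let $k\mapsto U(k)\in C^1([a,b];\R^N)$ be a $C^1$ map with $U(0)=\theta$ and with $DU(0)$ onto $\mathcal N$. Let $\lambda(k)$ be continuous with $\lambda(0)=\lambda^*$. Let $R$ be a $C^2$ function whose gradient and Hessian vanish at $0$. Assume that, with $\rho=|\nabla R(k)|$, $U=U(k)$ and $\lambda=\lambda(k)$,
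\begin{equation}\label{approx}
|\sE^\lambda[U]-R(k)|\le C\rho^2,\qquad |\sF[U]|\le C\rho,\qquad |D\sE^\lambda[U]\eta|\le C\rho\|\eta\| .
\end{equation}
Then $\theta$ is (strictly) stable if and only if $R$ has a (strict) local minimum at $0$. If $\nul\theta=0$, then $\theta$ is strictly stable.
\end{proposition}
\begin{proof}
Normalise $\sE[\theta]=R(0)=0$. Choose $\psi_1,\dots,\psi_m\in C^1$ whose images under $B$ form a basis of $\R^m$. By the implicit function theorem, each $u$ near $\theta$ has an admissible correction $\hat u=u+\sum c_j\psi_j$ with $|c|=O(|\sF[u]|)$.

If $\ind\theta>0$, there is by density a $\tau\in C^1\cap\ker B$ with $Q(\tau)<0$. The correction of $\theta+\epsilon\tau$ has energy $\frac12\epsilon^2Q(\tau)+o(\epsilon^2)$, so $\theta$ is unstable. From now on $\ind\theta=0$.

\emph{Necessity.} By \eqref{approx}, $\sE[\hat U]=\sE^\lambda[\hat U]=R+O(\rho^2)$. If $\theta$ is stable, then $R+C_1\rho^2\ge0$ near $0$ for some $C_1>0$. Lemma~\ref{le-glaeser}(ii) of Appendix~\ref{app-A} gives $R\ge0$ near $0$. If in addition $R(k)=0$ for a small $k\ne0$, then $\rho=0$, so $U(k)\neq\theta$ is admissible and has zero energy. Hence strict stability forces a strict minimum.

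\emph{Sufficiency.} Let $\Pi$ be the $L^2$-orthogonal projection onto $\mathcal N$. There are $c_0,C_0>0$ such that
\begin{equation}\label{coerc}
Q(\eta)+C_0|B\eta|^2\ge c_0\|\eta\|^2\qquad\text{whenever }\Pi\eta=0 .
\end{equation}
Otherwise there are unit vectors $\eta_i\in\ker\Pi$ with $Q(\eta_i)+i|B\eta_i|^2\le1/i$. A subsequence converges weakly in $H^1$, and uniformly, to some $\eta$. We have $B\eta=0$ and, by weak lower semicontinuity, $Q(\eta)\le0$. So $\eta\in\mathcal N\cap\ker\Pi=\{0\}$. But then $Q(\eta_i)=\int\sL^{\lambda^*}_{vv}\eta_i'\cdot\eta_i'\,ds+o(1)$ stays above a positive constant, a contradiction.

Let $u$ be admissible and $C^1$-close to $\theta$. Since $\Pi\circ U$ is a local diffeomorphism onto $\mathcal N$, we can write $u=U(k)+\eta$ with $\Pi\eta=0$, $k$ small, and $\eta$ small in $C^1$. The coefficients of the first and second variations depend continuously on the base function in $C^1$. Therefore $\sF[u]=0$ gives $|B\eta|\le C\rho+o(\|\eta\|)$, and Taylor's formula gives
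\[
\sE[u]=\sE^\lambda[u]\ge R-C\rho^2-C\rho\|\eta\|+\tfrac12Q(\eta)-o(\|\eta\|^2)\ge R-C_2\rho^2+\tfrac{c_0}4\|\eta\|^2 ,
\]
where we used \eqref{coerc} in the last step. If $R\ge0$ near $0$, Lemma~\ref{le-glaeser}(i) yields
\[
\sE[u]\ge\tfrac12R(k)+\tfrac{c_0}4\|\eta\|^2 .
\]
This proves stability, and strict stability if the minimum of $R$ is strict. When $\nul\theta=0$ the same argument applies with $U=\theta$, $R=0$ and $\rho=0$.
\end{proof}

\section{A reduction by quadratures}\label{sec-red}

We now assume that the system is integrable along $\gamma$ in the following sense.

\begin{itemize}
\item[(H)] Near $\gamma([a,b])\times\{\lambda^*\}$ there is a $C^2$ map $F(q,p,\lambda)\in\R^N$ with $F_1=H$, whose components Poisson commute for each $\lambda$. The vector fields $X_i=(\partial_pF_i,-\partial_qF_i)$ are linearly independent along $\gamma$.
\end{itemize}

For $N=1$, (H) says only that $\theta$ is not constant. In general the level sets $F=c$, which we call \emph{leaves}, are Lagrangian and the flows of the $X_i$ commute. The fields $X_i(\gamma(s))$ therefore span a space $\mathcal J$ as in Proposition~\ref{pr-focal}. We put $I^\circ=\sum_{a<s<b}d(s)$, the number of caustics crossed. For $N=1$ we have $\mathcal J=\R\gamma'$, and this is the number defined in Section~\ref{sec-state}.

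To allow for ends which lie on a caustic, let
\[
D_e=\{\chi_p(e):\chi\in\mathcal J,\ \chi_q(e)=0\},\qquad e\in\{a,b\}.
\]
This space has dimension $d(e)$, and generically it is $\{0\}$. As the leaves are Lagrangian, the vectors $\chi_q(e)$, $\chi\in\mathcal J$, fill $D_e^\perp$. So the $D_e^\perp$-component of $q$ and the $D_e$-component of $p$ are coordinates on each leaf near $\gamma(e)$.

Let $w=(x,y,r_a,r_b,c,\lambda)$, with $x,y,c\in\R^N$ and $r_e\in D_e$. Define the points $z_e=(q_e,p_e)$ of the leaf $F(\cdot,\lambda)=c$ near $\gamma(e)$ by
\[
q_a-x\in D_a,\qquad y-q_b\in D_b,\qquad p_e-r_e\in D_e^\perp .
\]
Let $w^*$ be the parameter with $x=\theta(a)$, $y=\theta(b)$, $\lambda=\lambda^*$ and $z_e=\gamma(e)$.

\begin{definition}
For $w$ near $w^*$, the \emph{abbreviated action} is
\begin{equation}\label{defPhi}
\Phi(w)=\int_{z_a}^{z_b}p\cdot dq-c_1\ell+G^\lambda(x,y)+r_a\cdot(q_a-x)+r_b\cdot(y-q_b),
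\end{equation}
where the integral is taken in the leaf along a path close to $\gamma$.
\end{definition}

The choice of path does not matter, since $p\cdot dq$ is closed on a leaf. No differential equation has to be solved to compute $\Phi$.

\begin{definition}
Let $f$ be a $C^2$ function of finitely many variables, with a critical point $w^*$ and Hessian $f''$ there. Choose a complement $Y$ of $\ker f''$. For small $k\in\ker f''$, let $w(k)\in w^*+k+Y$ solve $Df(w(k))|_Y=0$. We call $R(k)=f(w(k))$ a \emph{residual function} of $f$.
\end{definition}

By the implicit function theorem $w(k)$ is $C^1$, and $Dw(0)$ is the inclusion of $\ker f''$. Moreover $DR(k)$ is the restriction of $Df(w(k))$ to $\ker f''$. Hence $R$ is $C^2$, its gradient and Hessian vanish at $0$, and $|\nabla f(w(k))|=O(|\nabla R(k)|)$.

\begin{theorem}\label{th-red}
Under {\rm(H)}, the function $\Phi$ is $C^2$, $w^*$ is a critical point, and
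\begin{equation}\label{index}
\ind\theta=I^\circ+\ind\Phi''-N-m,\qquad \nul\theta=\dim\ker\Phi'' .
\end{equation}
Let $R$ be any residual function of $\Phi$. Then $\theta$ is (strictly) stable if and only if $\ind\theta=0$ and $R$ has a (strict) local minimum at $0$.
\end{theorem}

\begin{proof}
\emph{Step 1: the derivative of $\Phi$.} Let $t^*=(\ell,0,\dots,0)\in\R^N$. For $t$ near $t^*$, let $z(s)=(q(s),p(s))$ be the orbit of the Hamiltonian $K=t\cdot F/\ell$ with $z(a)=z_a$. It stays in the leaf. Since the flows commute, $\partial z(b)/\partial t_i=X_i(z(b))$. The implicit function theorem gives a unique $C^1$ function $t(w)$ near $t^*$ such that $z(b)=z_b$. The resulting path $z(\cdot\,;w)\in C^1([a,b];\R^{2N})$ is a $C^1$ function of $w$, and we use it in \eqref{defPhi}.

An integration by parts, followed by differentiation of $F(z,\lambda)=c$, gives
\begin{align*}
d\int_a^bp\cdot q'\,ds&=[p\cdot dq]_a^b+\int_a^b(K_p\cdot dp+K_q\cdot dq)\,ds\\
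&=[p\cdot dq]_a^b+t\cdot dc-\Big(\int_a^bK_\lambda\,ds\Big)\cdot d\lambda .
\end{align*}
Since $p_e-r_e$ is orthogonal to $D_e$, it follows that
\begin{equation}\label{dPhi}
\begin{split}
d\Phi={}&(G^\lambda_x-p_a)\cdot dx+(G^\lambda_y+p_b)\cdot dy+(q_a-x)\cdot dr_a+(y-q_b)\cdot dr_b\\
&+(t-t^*)\cdot dc+\Big(\partial_\lambda G^\lambda-\int_a^bK_\lambda\,ds\Big)\cdot d\lambda .
\end{split}
\end{equation}
All the coefficients are $C^1$, so $\Phi$ is $C^2$. They vanish at $w^*$; by \eqref{leg}, the last one equals $\sF[\theta]$ there.

\emph{Step 2: the index.} As in the comparison of fixed-time and free-time actions \cite{MP}, we promote $t$ to a variable. Let $\sL^{t,\lambda}$ be the Legendre transform of $K$ near the trajectory. It is $C^2$ in all its arguments, and $\sL^{t^*,\lambda}=\sL^\lambda$. For triples $(u,t,w)$ with $u(a)-x\in D_a$ and $y-u(b)\in D_b$, put
\[
\sA=\int_a^b\sL^{t,\lambda}(u,u')\,ds+(t-t^*)\cdot c+G^\lambda(x,y)+r_a\cdot(u(a)-x)+r_b\cdot(y-u(b)).
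\]
Let $\iota(w)=(q(\cdot\,;w),t(w),w)$. Then $\sA(\iota(w))=\Phi(w)$. Furthermore $\iota(w)$ is critical for $\sA$ with respect to $(u,t)$ at fixed $w$, because $z$ is an orbit of $K$, $p_e-r_e\perp D_e$, and $F(z,\lambda)=c$. In particular $\iota(w^*)$ is a critical point of $\sA$. We compute the index of the Hessian $\sA''$ at this point in two ways, on variations $(\tau,\dot t,\dot w)$ with $\tau\in H^1$.

The space of variations is the direct sum of $Z=\{\dot w=0\}$ and the range of $D\iota(w^*)$. Differentiating the criticality of $\iota(w)$ with respect to $w$ shows that the two summands are $\sA''$-orthogonal. On the second, $\sA''$ is $\Phi''$. On $Z$ it is non-degenerate of index $I^\circ+d(a)+d(b)$, by Lemma~\ref{le-Z} of Appendix~\ref{app-B}. Hence
\[
\ind\sA''=I^\circ+d(a)+d(b)+\ind\Phi'',
\]
and the null space of $\sA''$ is $D\iota(w^*)\ker\Phi''$.

On the other hand, $\sA$ is affine in $(c,r_a,r_b,\lambda)$ when $t=t^*$. So $\sA''$ has the form treated in Lemma~\ref{le-border}, with multipliers $(\dot c,\dot r_a,\dot r_b,\dot\lambda)$. The first three impose $\dot t=0$, $\tau(a)=\dot x$ and $\tau(b)=\dot y$, and the last then imposes $B\tau=0$. These constraints are independent, and on their kernel the form is $Q(\tau)$. Hence
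\[
\ind\sA''=\ind\theta+N+d(a)+d(b)+m,
\]
and taking the component $\tau$ maps the null space isomorphically onto $\mathcal N$. Comparing the two results proves \eqref{index}. It also shows that the derivative of $w\mapsto q(\cdot\,;w)$ maps $\ker\Phi''$ isomorphically onto $\mathcal N$.

\emph{Step 3: stability.} Let $U(k)=q(\cdot\,;w(k))$ and let $\lambda(k)$ be the last component of $w(k)$. By Proposition~\ref{pr-transfer}, it remains to check \eqref{approx}. Every coefficient in \eqref{dPhi} is $O(\rho)$ at $w(k)$. In particular $t-t^*=O(\rho)$, so that $q'=H_p+O(\rho)$, $p'=-H_q+O(\rho)$ and $K_\lambda=H_\lambda+O(\rho)$ along $z$. By \eqref{leg}, at $(q,q')$ we have
\begin{gather*}
\sL^\lambda=p\cdot q'-c_1+O(\rho^2),\qquad \sL_j=-K_{\lambda_j}+O(\rho),\\
\sL^\lambda_v=p+O(\rho),\qquad \sL^\lambda_q=p'+O(\rho).
\end{gather*}
The first error is quadratic because $v\mapsto\sL^\lambda-p\cdot v$ is critical at $v=H_p$. Next, $q_a-x$, $y-q_b$, $G^\lambda_x-p_a$ and $G^\lambda_y+p_b$ are all $O(\rho)$, so
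\[
G^\lambda(q_a,q_b)=G^\lambda(x,y)+r_a\cdot(q_a-x)+r_b\cdot(y-q_b)+O(\rho^2).
\]
Together these give
\begin{gather*}
\sE^\lambda[U]=\Phi+O(\rho^2),\qquad \sF[U]=\Phi_\lambda+O(\rho),\\
D\sE^\lambda[U]\eta=\Phi_x\cdot\eta(a)+\Phi_y\cdot\eta(b)+O(\rho\|\eta\|),
\end{gather*}
and \eqref{approx} follows.
\end{proof}

In practice variables can be eliminated in stages. Suppose that $\Phi''$ is non-degenerate on a block of variables. Solving the corresponding critical point equations gives a $C^2$ function $\tilde\Phi$ of the other variables. Its Hessian has the same nullity, and its index is lower by the index of the block. A residual function of $\tilde\Phi$ is one of $\Phi$, as we see by including the block in $Y$.

For example, a prescribed end value and its multiplier form a non-degenerate $2\times2$ block of index one. So \emph{prescribed end values may be substituted in $\Phi$ and left out of the count $m$}.

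\section{Separated boundary conditions}\label{sec-sep}

We return to the scalar problem \eqref{func} and begin with the area criterion, which also applies to constant functions.

\begin{proposition}\label{pr-area}
Let $\theta$ be stationary for \eqref{func}, with $\ind\theta=0$ and $\nul\theta=1$. Then $\theta$ is (strictly) stable if and only if $\Sigma$ has a (strict) local minimum at $k_0$.
\end{proposition}
\begin{proof}
By \eqref{green}, $\mathcal N$ is spanned by $\chi_q$, where $\chi$ is a Jacobi field tangent to $\Lambda_a$ at $a$ and to $\Lambda_b$ at $b$. So $\delta(k)$ is defined, is $C^1$, and satisfies $\delta(k_0)=\delta'(k_0)=0$. Let $U(k)$ be the solution which starts on $\Lambda_a$ and ends at $(k,\delta(k))$. Then $U'(k_0)$ spans $\mathcal N$.

For fixed ends, write the constraints as $u(a)-\theta_a=0$ and $\theta_b-u(b)=0$, and take as multipliers $\lambda(k)$ the end momenta of $U(k)$. If $b$ is free, then $\sF[U]=0$ and $D\sE^\lambda[U]\eta=\delta(k)\eta(b)$. If $b$ is fixed, then $D\sE^\lambda[U]=0$, and the only constraint that can fail has value $\delta(k)$ and multiplier $k$. In both cases $R(k)=\sE^{\lambda(k)}[U(k)]$ satisfies $R'=\delta$. Thus $R=\sE[\theta]+\Sigma$, and Proposition~\ref{pr-transfer} applies.
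\end{proof}

\begin{theorem}\label{th-table}
For every non-constant stationary function of \eqref{func}, the index, the nullity and the stability are given by Table~\ref{tab}.
\end{theorem}
\begin{proof}
We apply Theorem~\ref{th-red} with $N=1$ and $c=E$, after substituting the prescribed end values. By \eqref{dPhi}, no second derivative of $\Phi$ mixes the variables of the two ends. At $b$ there are four possibilities, and the end $a$ is symmetric.
\begin{itemize}
\item \emph{Free, $\theta'(b)\neq0$.} The variable is $y$, with $\Phi_{yy}=g_b''+p'/\theta'=\xi_b/\theta'^2$ and $\Phi_{yE}=1/H_p\ne0$. The end is tangent exactly when $\xi_b=0$.
\item \emph{Free, $\theta'(b)=0$.} The end is transversal and $\xi_b=0$. The variables are $(y,r_b)$, with $\Phi_{yr_b}=1$ and $\Phi_{r_br_b}=-\theta'/p'=0$. This block is non-degenerate of index one.
\item \emph{Fixed, $\theta'(b)\neq0$.} The end is transversal and has no variable.
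\item \emph{Fixed, $\theta'(b)=0$.} The end is tangent. The variable is $r_b$, with $\Phi_{r_br_b}=0$ and $\Phi_{r_bE}=-1/H_q\ne0$.
\end{itemize}
We eliminate the variables of the transversal ends. This places $z_e$ on $\Lambda_e$ and removes $n-I^\circ$ negative directions. The remaining function $\tilde\Phi$ depends on $E$ and on one variable for each tangent end, and
\begin{equation}\label{indsep}
\ind\theta=n+\ind\tilde\Phi''-1,\qquad\nul\theta=\dim\ker\tilde\Phi''.
\end{equation}

If both ends are transversal, \eqref{dPhi} gives $\tilde\Phi'(E)=T(E)-\ell$, so $\tilde\Phi=\sE[\theta]+\Psi$. When $T'=0$ this is its own residual function. The first three rows follow.

Otherwise, each variable of a tangent end has a zero diagonal entry in $\tilde\Phi''$ and a non-zero coupling with $E$. So $\tilde\Phi''$ has rank two and index one. This gives the fourth row and, with Proposition~\ref{pr-area}, the fifth.
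\end{proof}

The same elimination works if $m$ integral constraints $\int\sL_j\,ds=C_j$ are added to \eqref{func}. For transversal ends it leaves a function $\tilde\Phi(E,\lambda)$, and
\begin{equation}\label{indiso}
\ind\theta=n+\ind\tilde\Phi''-1-m .
\end{equation}

The last row of Table~\ref{tab} can usually be put in terms of time maps. Call a tangent end \emph{simple} if $H|_{\Lambda_e}$ has a strict extremum at $\gamma(e)$ and no other critical point nearby. The point $\gamma(e)$ divides $\Lambda_e$ into a forward half, in the direction of $\gamma'(e)$, and a backward half. Suppose that both ends are simple and that the two extrema are of the same type. For $E$ on the appropriate side of $E_0$, let $T_+(E)$ be the time of flight between the forward halves and $T_-(E)$ that between the backward halves. Define $\Psi_\pm$ from $T_\pm$ as in \eqref{defPsi}.

\begin{proposition}\label{pr-simple}
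Let both ends be tangent and simple, and let $n=0$. If one extremum is a maximum and the other a minimum, then $\theta$ is unstable. Otherwise $\theta$ is stable (strictly stable) if and only if $\Psi_+$ and $\Psi_-$ are non-negative (positive) for $E\neq E_0$ near $E_0$.
\end{proposition}
\begin{proof}
Write $H=H(k,\delta)$ near $\gamma(b)$. Along the flow $k'=H_\delta$, which is non-zero at $\gamma(b)$; let $\epsilon$ be its sign. With $E(k)=H(k,\delta(k))$ we have
\[
\sgn\delta(k)=\epsilon\,\sgn\big(E(k)-H(k,0)\big).
\]
The function $E(k)$ has the same type of extremum as $H|_{\Lambda_a}$. If the types differ, $\delta$ has the same sign on both sides of $k_0$, and $\Sigma$ is strictly monotone.

Suppose that the types agree. After a time $T_\pm-\ell$, the orbit through $(k,\delta(k))$ meets $\Lambda_b$ at a point $(\tilde k,0)$, with $\tilde k$ on the same side of $k_0$ as $k$. We have $\sgn(T_\pm-\ell)=\epsilon\,\sgn(\tilde k-k)$ and $H(\tilde k,0)=E(k)$. On this side, $H(\cdot,0)$ and $E$ are strictly monotone in the same sense. Therefore
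\[
\sgn\delta(k)=\sgn\big((T_\pm-\ell)E'(k)\big).
\]
So $\Sigma(k)$ and $\Psi_\pm(E(k))$ have derivatives of the same sign.

Where these derivatives vanish, $U(k)$ is stationary and both functions equal $\sE[U(k)]-\sE[\theta]$. For $\Sigma$ this was shown in Proposition~\ref{pr-area}. For $\Psi_\pm$ it holds because, by \eqref{dPhi}, $d\Phi=(T_\pm-\ell)\,dE$ along the family of arcs from $\Lambda_a$ to $\Lambda_b$, and $\Phi$ equals the energy when $T_\pm=\ell$. We conclude with Proposition~\ref{pr-area} and Lemma~\ref{le-compare}, applied on each side of $k_0$.
\end{proof}

If $\theta$ is constant, the second variation has constant coefficients, so its index and nullity are elementary. Propositions~\ref{pr-transfer} and~\ref{pr-area} then decide stability. No stationary function of \eqref{func} is left out.

\section{Dirichlet and Neumann boundary conditions}\label{sec-model}

For the model problem \eqref{model}, $p=\theta'-A$ and $H=\frac12(\theta'^2-A^2)+V$. Let $\theta$ be non-constant. A fixed end is tangent when $\theta'=0$ there, and a free end when $V'(\theta)=0$ there. All tangent ends are simple, because $H$ restricts to a parabola on a fixed boundary curve and to $V$ on a free one.

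With two fixed ends, $n=I^\circ$, and for $n=1$ the derivative $T'$ is the quantity $\alpha$ of \cite{LG}. The third row of Table~\ref{tab} settles the case $\alpha=0$.

With two free ends, we follow \cite{LG} and put $\xi(s)=\theta'(s)V'(\theta(s))$ and $\beta=\xi(a)-\xi(b)$. Recall that $J$ is the number of values of $s$ at which $\theta(s)$ is a local minimum point of $V$, less the number at which it is a local maximum point.

\begin{theorem}\label{th-J}
Let $\theta$ be stationary for \eqref{model} with free ends, and let $V'(\theta(a))V'(\theta(b))\ne0$. Then
\[
\ind\theta=J\quad\text{if }T'\ge0,\qquad \ind\theta=J+1\quad\text{if }T'<0 .
\]
The function $\theta$ is stable if and only if $J=-1$, or $J=0$ and $\Psi\ge0$ near $E_0$. If $J=0$, then $\theta'$ does not vanish and
\begin{gather}
T(E)=\bigg|\int_{x(E)}^{y(E)}\frac{dq}{\sqrt{A^2+2E-2V(q)}}\bigg|,\label{Tmodel}\\
T'=\frac{\beta}{\xi(a)\xi(b)}-\int_a^b\frac{ds}{\theta'^2},\label{Tprime}
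\end{gather}
where $x(E)$ and $y(E)$ are the roots of $V=E$ near $\theta(a)$ and $\theta(b)$.
\end{theorem}
\begin{proof}
Both ends are transversal, and $\xi_a=\xi(a)$, $\xi_b=-\xi(b)$. We count the zeros of $\xi$ as in \cite[Lemma 4]{LG}. Since $\xi'=\theta'^2V''-V'^2$, they are simple. The function $\xi$ increases through zero at minima of $V$, and decreases through zero at maxima of $V$ and at zeros of $\theta'$. Let $\xi(a^+)$ and $\xi(b^-)$ be values just inside the interval, and let $[\,\cdot\,]$ be $1$ for a true statement and $0$ for a false one. Then
\[
J-I^\circ=[\xi(b^-)>0]+[\xi(a^+)<0]-1=[\xi_b\le0]+[\xi_a\le0]-1 .
\]
The last equality is clear if $A\ne0$. If $A=0$, then $\xi$ decreases through zero at both ends, and all four brackets equal one. Thus $n=J+1$, and Theorem~\ref{th-table} gives the index and the stability criterion.

If $J=0$, then $n=1$, which excludes $A=0$. As $\theta'(a)=\theta'(b)\neq0$ and the zeros of $\theta'$ are simple, $I^\circ$ is even, and hence zero. Conservation of energy gives \eqref{Tmodel}. Differentiating it gives $T'=1/\xi(b)-1/\xi(a)-\int\theta'^{-2}ds$, which is \eqref{Tprime}.
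\end{proof}

For $J=0$ we have $\xi(a)\xi(b)>0$. So the instability condition $\beta\le0$ of \cite{LG} is sharpened to the exact threshold $\beta=\xi(a)\xi(b)\int\theta'^{-2}ds$. Below the threshold $\theta$ is unstable, above it $\theta$ is strictly stable, and on it $\Psi$ decides.

It remains to treat constant $\theta$. With free ends this requires $A=0$, and $\theta$ is stable exactly when it is a local maximum point of $V$ \cite[Proposition 2]{LG}. With fixed ends, $\theta$ is strictly stable if $V''(\theta)\ell^2<\pi^2$ and unstable if $V''(\theta)\ell^2>\pi^2$. The critical length is covered by the following result.

\begin{proposition}\label{pr-const}
Let $\theta$ be constant, with fixed ends and $V''(\theta)\ell^2=\pi^2$. For $E>E_0$, let $T_\pm(E)$ be the return times to $q=\theta$ of the orbits of energy $E$ which leave to the right and to the left. Define $\Psi_\pm$ from $T_\pm$ as in \eqref{defPsi}. Then $\theta$ is stable (strictly stable) if and only if $\Psi_+$ and $\Psi_-$ are non-negative (positive) for all small $E-E_0>0$.
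\end{proposition}
\begin{proof}
With fixed ends, $A$ only adds constants to $\sE$ and to $H$. We may therefore take $A=0$, $\theta=0$ and $V(0)=E_0=0$. Let $h_-<0<h_+$ be the small roots of $V=E$. Then
\[
\Psi_\pm(E)=2\,\bigg|\int_0^{h_\pm}\sqrt{2(E-V)}\,dq\bigg|-E\ell,
\]
since both sides vanish at $E=0$ and have the same derivative.

Let $u\ne0$ be small and admissible, and put $E=\max V(u)$. Then $u$ reaches $h_+$ or $h_-$. Integrating $\frac12u'^2+E-V(u)\ge|u'|\sqrt{2(E-V(u))}$ gives $\sE[u]\ge\Psi_\pm(E)$ for the corresponding sign. This proves sufficiency.

Conversely, let $\Psi_\pm(E)\le0$ for some small $E>0$. The minimum of $\Psi_\pm$ on $[0,E]$ is attained at some $E_1>0$, and there $T_\pm(E_1)\le\ell$. Follow the orbit of energy $E_1$, pausing at its turning point for a time $\ell-T_\pm(E_1)$. The resulting function is admissible, non-zero and small in $C^1$. Its energy is $\Psi_\pm(E_1)\le\Psi_\pm(E)$. This proves both necessity statements.
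\end{proof}

\section{Applications}

\subsection{The case $J=0$, $\beta>0$}

On $[0,1]$ take $A=1$ and $\theta'=1+\kappa s(1-s)(1-3s)$, with $0<\kappa\le1$. Define $V$ on the range of $\theta$ by $V(\theta(s))=-\frac12\theta'(s)^2$, and extend it smoothly. Then $\theta$ is stationary with free ends, $J=0$, $\xi(0)=-\kappa$, $\xi(1)=-2\kappa$ and $\beta=\kappa>0$. By \eqref{Tprime},
\[
T'=\frac1{2\kappa}-\int_0^1\frac{ds}{\theta'^2}.
\]
For $\kappa=\frac14$ we have $\theta'\ge\frac78$, so $T'>0$ and $\theta$ is strictly stable. For $\kappa=1$, Jensen's inequality bounds the integral below by $(12/11)^2$, so $\theta$ is unstable. The crossing pattern and the sign of $\beta$ therefore cannot decide this case.

For some intermediate $\kappa$ we have $T'=0$. For that value, replace $\Lambda_b$ by the curve of points reached from $\Lambda_a$, at energy $E$, after the time $\ell\pm(E-E_0)e^{-1/(E-E_0)^2}$. The new curve is tangent to the old one, so it is the boundary curve of a smooth $g_b$, and still $n=1$. The two choices of sign give functionals with the same Taylor series at $\theta$. By Theorem~\ref{th-table}, $\theta$ is strictly stable for one and unstable for the other. So for \eqref{func}, no test on Taylor coefficients can replace the condition on $\Psi$.

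\subsection{Planar rods with two tangent ends}

Let $V=-M\cos q$ with $M>0$. First take fixed ends $\theta_a=-\theta_b$, with $0<\theta_b<\pi$, and let $\theta$ be the half oscillation with turning points at both ends. Both $T_+$ and $T_-$ equal the half period of the pendulum, which increases with $E$. By Proposition~\ref{pr-simple}, $\theta$ is \emph{strictly stable}. Here $\theta'$ has two zeros in $[a,b]$, so the instability statement of \cite[Theorem 1]{LG} needs the proviso that at least one zero is interior.

Next take free ends and $A>0$, which is the hanging rod of \cite{LG} (see also \cite{Ba,Qu}). Suppose that $\theta(a)\in\pi\mathbb Z$. Since $V(\theta(b))=V(\theta(a))$, both ends are tangent. If $I^\circ>0$, the equilibrium is unstable. If $I^\circ=0$, the rod makes $j$ full loops and the second variation is semidefinite. Both $T_+$ and $T_-$ equal $j$ times the period of rotation, which decreases with $E$. Thus $\Psi_\pm<0$, and these equilibria are \emph{unstable} too.

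\subsection{A mass constraint}

Take \eqref{model} with $A=0$, free ends, and the constraint $\int u\,ds=C$. For non-constant $\theta$ we have $n=I^\circ+2$ and
\[
\tilde\Phi(E,\lambda)=(I^\circ+1)\int_{q_-}^{q_+}\sqrt{2(E-V(q)+\lambda q)}\,dq-E\ell-\lambda C,
\]
where $q_\pm$ are the turning points. By \eqref{indiso}, $\ind\theta=I^\circ+\ind\tilde\Phi''$. When $\tilde\Phi''\ge0$, a residual function is obtained by minimising over $Y$, so it has a local minimum exactly when $\tilde\Phi$ does. Hence $\theta$ is \emph{stable if and only if it is monotone and $(E_0,\lambda^*)$ is a local minimiser of $\tilde\Phi$}. The necessity of monotonicity is due to Carr, Gurtin and Slemrod \cite{CGS}.

\subsection{A spatial rod}

In Euler angles with $0<\vartheta<\pi$, an isotropic Kirchhoff rod under a dead load has
\[
\sL=\tfrac12(\vartheta'^2+\varphi'^2\sin^2\vartheta)+\tfrac C2(\psi'+\varphi'\cos\vartheta)^2+M\cos\vartheta,\qquad C>0 .
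\]
Hypothesis (H) holds with $F=(H,p_\varphi,p_\psi)$ whenever $\vartheta$ is not constant, and $I^\circ$ is the number of interior zeros of $\vartheta'$. Suppose that the three angles are fixed at both ends and that $\vartheta'(a)\vartheta'(b)\ne0$. Then
\[
\Phi(E,p_\varphi,p_\psi)=\int p_\vartheta\,d\vartheta+p_\varphi[\varphi]_a^b+p_\psi[\psi]_a^b-E\ell,\qquad \ind\theta=I^\circ+\ind\Phi''-3 .
\]
The rod is strictly stable if $I^\circ=0$, since $\Phi''$ must then be negative definite, and it is unstable if $I^\circ\ge4$. In the other cases Theorem~\ref{th-red} decides stability from this single quadrature.

\section{Conclusion}

For regular autonomous scalar problems with fixed or free ends, we have characterised the local minimisers among all stationary functions. For the functional of Lessinnes and Goriely, the count $n$ and the time maps suffice for every non-constant solution, degenerate or not (Theorems~\ref{th-table} and~\ref{th-J}, Proposition~\ref{pr-simple}), and time maps also settle the constant solution at critical length.

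Theorem~\ref{th-red} extends the characterisation to constrained and to integrable problems. It does not cover trajectories on which the first integrals are dependent, such as helical rods or constant solutions under integral constraints.

\appendix

\section{Local minima of functions of finitely many variables}\label{app-A}

Part (i) of the first lemma is a form of Glaeser's inequality \cite{Gl}. Part (ii) uses the familiar device of quadratic penalisation.

\begin{lemma}\label{le-glaeser}
Let $R$ be $C^2$ near $0$, with $R$, $\nabla R$ and $R''$ vanishing at $0$, and let $C>0$.
\begin{itemize}
\item[(i)] If $R\ge0$ near $0$, then $C|\nabla R|^2\le\frac12R$ near $0$.
\item[(ii)] If $R+C|\nabla R|^2\ge0$ near $0$, then $R\ge0$ near $0$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Near $0$ we have $|R''|\le1/(4C)$. For small $k$, Taylor's formula gives
\[
0\le R\big(k-4C\nabla R(k)\big)\le R(k)-4C|\nabla R(k)|^2+2C|\nabla R(k)|^2 .
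\]
(ii) Suppose that $R(k_1)<0$ with $k_1$ small. Minimise $f(k)=R(k)+|k-k_1|^2/(4C)$ on the ball $|k-k_1|\le|k_1|$. As $R(k)=o(|k|^2)$, $f$ is positive on the boundary. So the minimum is attained at an interior point $k_2$, where $\nabla R(k_2)=-(k_2-k_1)/(2C)$. Then
\[
R(k_2)+C|\nabla R(k_2)|^2=f(k_2)\le R(k_1)<0,
\]
which is a contradiction.
\end{proof}

\begin{lemma}\label{le-compare}
Let $f,g$ be continuous on $[0,\epsilon]$ and $C^1$ on $(0,\epsilon]$, with $f(0)=g(0)=0$. Suppose that $\sgn f'=\sgn g'$, and that $f=g$ wherever $f'=0$. Then $f$ is non-negative (positive) on some interval $(0,\epsilon')$ if and only if the same is true of $g$.
\end{lemma}
\begin{proof}
If the zeros of $f'$ do not accumulate at $0$, both functions are strictly monotone near $0$, in the same sense. Otherwise every small positive point is such a zero, or lies between two small zeros between which $f$ and $g$ are monotone. Each property then holds near $0$ exactly when it holds at the zeros near $0$, and there $f=g$.
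\end{proof}

\section{The second variation at fixed parameters}\label{app-B}

In the notation of Section~\ref{sec-red}, $Z$ is the space of pairs $(\tau,\dot t)\in H^1\times\R^N$ with $\tau(a)\in D_a$ and $\tau(b)\in D_b$.

\begin{lemma}\label{le-Z}
The form $\sA''|_Z$ is non-degenerate and has index $I^\circ+d(a)+d(b)$.
\end{lemma}
\begin{proof}
For pairs $\zeta=(\tau,\varpi)\in H^1\times L^2$, define
\[
\mathcal B(\zeta,\tilde\zeta)=\int_a^b\big(\varpi\cdot\tilde\tau'+\tilde\varpi\cdot\tau'-H''(\zeta,\tilde\zeta)\big)\,ds,
\]
where $H''$ is the Hessian in $(q,p)$ along $\gamma$. Let $\chi=\sum\dot t_iX_i(\gamma)\in\mathcal J$, so that $\dot t\cdot DF\,\zeta=\chi_q\cdot\varpi-\chi_p\cdot\tau$. Differentiating the Legendre transform twice gives $Q_0(\tau)=\max_\varpi\mathcal B(\zeta,\zeta)$ and
\begin{equation}\label{AZ}
\sA''(\tau,\dot t)=\max_\varpi\Big\{\mathcal B(\zeta,\zeta)-\frac2\ell\int_a^b(\chi_q\cdot\varpi-\chi_p\cdot\tau)\,ds\Big\}.
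\end{equation}
Put $\sigma(s)=(s-b)/\ell$. The Jacobi equation reads $H''(\chi,\zeta)=\chi_q'\cdot\varpi-\chi_p'\cdot\tau$, and an integration by parts gives
\[
\mathcal B(\sigma\chi,\zeta)=\chi_p(a)\cdot\tau(a)+\frac1\ell\int_a^b(\chi_q\cdot\varpi-\chi_p\cdot\tau)\,ds .
\]
In particular $\mathcal B(\sigma\chi,\sigma\chi)=-\chi_p(a)\cdot\chi_q(a)$. Completing the square in \eqref{AZ}, with $\eta=\tau-\sigma\chi_q$, we obtain
\[
\sA''(\tau,\dot t)=Q_0(\eta)+\chi_p(a)\cdot\chi_q(a)+2\chi_p(a)\cdot\tau(a).
\]

Here $\eta(b)=\tau(b)\in D_b$, and $\eta(a)=\chi_q(a)+\tau(a)$ is the decomposition of $\eta(a)$ along $D_a^\perp\oplus D_a$. Let $\mu$ be the $D_a$-component of $\chi_p(a)$. The pair $(\chi_q(a),\mu)$ determines $\chi$ and can be chosen freely, so $(\eta,\mu)$ are coordinates on $Z$. The term $\chi_p(a)\cdot\chi_q(a)$ depends only on $\chi_q(a)$, and the last term equals $2\mu\cdot\eta(a)$. By Lemma~\ref{le-border}, removing $\mu$ lowers the index by $d(a)$ and preserves the nullity. It leaves the form
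\[
Q_1(\eta)=Q_0(\eta)+\chi_p(a)\cdot\chi_q(a)\quad\text{on}\quad Z_1=\{\eta:\eta(a)\in D_a^\perp,\ \eta(b)\in D_b\},
\]
where $\chi$ is any element of $\mathcal J$ with $\chi_q(a)=\eta(a)$.

Let $Z_0=\{\tilde\chi_q:\tilde\chi\in\mathcal J,\ \tilde\chi_q(b)=0\}$, and let $Z_2$ be a complement of $Z_0$ in $Z_1$. For $\eta\in Z_2$ and $\tilde\chi_q\in Z_0$, \eqref{green} gives
\[
Q_1(\eta+\tilde\chi_q)=Q_1(\eta)+2\tilde\chi_p(b)\cdot\eta(b).
\]
The map $\tilde\chi_q\mapsto\tilde\chi_p(b)$ is an isomorphism from $Z_0$ onto $D_b$, so Lemma~\ref{le-border} applies again. It lowers the index by $d(b)$ and leaves $Q_1$ on $\{\eta\in Z_2:\eta(b)=0\}$. This is the form of Proposition~\ref{pr-focal}, restricted to a complement of its null space. It is therefore non-degenerate and has index $I^\circ$.
\end{proof}

\end{document}
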